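# Factorially many Wilf classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the permutations of length $k$ fall into at least $(k!)^{1/216-o(1)}$ Wilf classes. Hence the number of Wilf classes is $k^{\Theta(k)}$. We also prove that the number of shape-Wilf classes is $k!\,e^{-O(\sqrt k\log k)}$. For permutational matchings, this gives the estimate asked for by Jelínek.

## 1. Introduction

Two permutations are *Wilf-equivalent* if, for every $n$, they are avoided by equally many permutations of length $n$. They are *shape-Wilf-equivalent* if they are avoided by equally many transversals of every Ferrers board. Let $w_k$ and $s_k$ be the numbers of classes of these relations on $S_k$, so that $w_k\le s_k\le k!$.

Wilf asked for the classification of patterns in the 1980s; see Vatter [10] for a recent account. The principal known results are these.

- Backelin, West and Xin [2] and Stankova and West [9] found infinite families of shape-Wilf equivalences. Stankova [8] found a sporadic Wilf equivalence of length four.
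- With computation, these give $w_1,\dots,w_7=1,1,1,3,16,91,595$. The symmetries of the square give $w_k\le(1+o(1))k!/8$.
- Ray and West [7] showed that the number of permutations of length $k+2$ containing a pattern of length $k$ depends on the pattern. However, this invariant takes at most $k$ values.
- Jelínek [4] studied shape-Wilf equivalence in the language of permutational matchings. He treated patterns of size three and asked for an estimate of the number of classes in general.

Much more is known about proving equivalences than about ruling them out. I know of no earlier superpolynomial lower bound for $w_k$ or $s_k$. We prove the following.

**Theorem A.** *We have $w_k\ge (k!)^{1/216-o(1)}$. In particular, $\log w_k=\Theta(k\log k)$. This many classes are already distinguished by the numbers of avoiders of lengths $n\le 3k/2$.*

**Theorem B.** *We have $s_k\ge k!\,e^{-O(\sqrt k\log k)}$.*

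The exponent $1/216$ is not optimized. We do not decide whether $w_k\sim k!/8$.

**Outline.** Section 2 encodes a nearly arbitrary permutation $x$ in a pattern $G(x)$, so that $x$ can be recovered by counting overlaps of two copies of $G(x)$. Ferrers boards see these overlaps directly, which proves Theorem B.

For Theorem A we must extract the same information from ordinary counting sequences. We form a direct sum of many patterns $G(x)$, some "switches", and a long increasing permutation. A Toda identity (Section 4) yields a combination of three counting series whose reduction modulo a prime isolates the overlaps in one chosen summand (Section 6). Each switch (Section 5) exposes one more entry of every $x$ (Section 7). An entropy argument then finds one setting of the switches that retains a constant fraction of the information (Section 8).

**Notation.** We write $I_n$ and $D_n$ for the increasing and decreasing permutations, and $\oplus,\ominus$ for direct and skew sums. Also $\mathrm{Cat}_n=\frac1{n+1}\binom{2n}n$ and $a^+=\max(a,0)$. Permutations are identified with their plots.

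## 2. An encoding, and the proof of Theorem B

Let $J$ be large, let $L\ge3\sqrt J$ be an integer, and put $\ell=L+2$. Let $\mathcal X$ consist of those $x\in S_J$ that avoid $D_L$ and in which the values $1,2,3$ appear in this order. A random permutation contains $D_L$ with probability at most $\binom JL/L!\le(e^2/9)^L$. Hence
$$|\mathcal X|\ge J!/7 .$$

For $r\ge1$ and $x\in\mathcal X$, define
$$A_r=(r+L,\dots,r+1,\ \ r+L+5,\ r+L+2,\ \ r,\dots,1,\ \ r+L+1,\ r+L+3,\ r+L+4),$$
$$G_r(x)=A_r\ominus(D_L\oplus x).$$
The pattern $G_r(x)$ has length $J+r+2L+5$, and its first $\ell$ entries form $D_L\oplus21$. Call the last three entries of $A_r$ the *probes*. Apart from the probes, all entries after the first $\ell$ are lower than the first $\ell$.

Let $x^h$ be the subsequence of $x$ formed by the values $1,\dots,h$. Let $\Lambda(x^h)$ count the triples $0\le h_1\le h_2\le h_3\le h$ for which some value $y'$ precedes some value $y$ in $x^h$, with
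$$h_1<y\le h_2,\qquad h_3<y'.$$

**Lemma 1.** *Let $x\in\mathcal X$, $G=G_r(x)$ and $2\le h\le J$.*

*(a) We have $0\le\Lambda(x^h)\le(J+1)^3$, and $x^h$ is determined by $x^{h-1}$ and $\Lambda(x^h)$.*

*(b) The lowest $L+h$ entries of $G$ form $D_L\oplus x^h$. This permutation avoids the pattern of the first $\ell+1$ entries of $G$. Its occurrences of the pattern of the first $\ell$ entries consist of its summand $D_L$ together with an inversion of $x^h$.*

*(c) The first $\ell+r$ entries of $G$ avoid $123$, whereas its lowest $\ell$ entries contain $123$.*

*Proof.* Moving $h$ one place to the left, past a value $y$, destroys no inversion and adds $(y-1,y,h-1)$ to the counted triples. So $\Lambda$ is strictly monotone in the position of $h$, which proves (a).

The only decreasing subsequence of length $L$ in $D_L\oplus x^h$ is the first summand, and the first $\ell+1$ entries of $G$ contain $D_{L+1}$. This proves (b).

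The two patterns in (c) are $(D_L\oplus21)\ominus D_r$ and $D_L\oplus12$. ∎

*Proof of Theorem B.* Take $L=\lceil3\sqrt k\rceil$ and $J=k-2L-6$, so that $G=G_1(x)$ has length $k$. Fix $2\le h\le J$ and put
$$c=L+h,\qquad a=k-c,\qquad b=k-\ell,\qquad n=a+b+c.$$
Consider the Ferrers board that is the union of the rectangles $[c+a]\times[n]$ and $[n]\times[c+b]$. A transversal has $a$ points in the top $a$ rows, $b$ points in the last $b$ columns, and $c$ points common to both rectangles.

The number of transversals avoiding $G$ in the first rectangle is $(c+b)!/c!$ times the number of $G$-avoiding permutations of length $c+a$. The second rectangle is similar. By inclusion–exclusion, the number of transversals containing $G$ in *both* rectangles therefore depends only on the shape-Wilf class of $G$.

In such a transversal the $k$ points of the first rectangle form $G$, so the common points form $D_L\oplus x^h$. By Lemma 1(b), an occurrence in the second rectangle consists of $D_L$, an inversion of $x^h$, and all of the last $b$ points. The only freedom is the position of the three probes among the values of $x^h$. There are thus exactly $\Lambda(x^h)$ such transversals.

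By Lemma 1(a), the shape-Wilf class of $G_1(x)$ determines $x$. Hence $s_k\ge J!/7\ge k!/(7k^{2L+6})$. ∎

## 3. A coloured cluster expansion

Let $\pi$ have length $K$, and let $c_n$ count the permutations of length $n$ that contain it. A unit-intensity Poisson process in the box $[0,X]\times[0,Y]$ contains $\pi$ with probability
$$e^{-XY}\sum_nc_n\frac{(XY)^n}{n!^2}=\sum_nW_n(\pi)\frac{(XY)^n}{n!^2},\qquad 
W_n(\pi)=\sum_{i\le n}(-1)^{n-i}\binom ni^2(n-i)!\,c_i .$$
Define
$$Z(\pi)=\sum_{r\ge0}W_{K+r}(\pi)z^r\in1+z\mathbb Z[[z]].$$
This series is a Wilf invariant, and its first $r$ coefficients depend only on the $c_n$ with $n<K+r$. For the empty pattern, $Z(\emptyset)=1$. Since $c_i\le\binom iK^2(i-K)!$, we have
$$|W_{K+r}(\pi)|\le(r+1)(K+r)^{2r}.\tag{1}$$

Write $\pi=\beta_1\oplus\dots\oplus\beta_s$ and give $\beta_i$ the colour $i$. Unless stated otherwise, the $\beta_i$ are the sum-indecomposable components of $\pi$. A *copy* of $\pi$ in a coloured point set is a colour-preserving occurrence. The *corner* of a point set is the northeast corner of its bounding rectangle.

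The next lemma is a form of the argument of Backelin, West and Xin [2]. See [1] for related statements on coloured patterns.

**Lemma 2.** *For any decomposition of $\pi$ into direct summands, the probability above equals the probability that independent Poisson processes, one for each colour, contain a copy of $\pi$.*

*Proof.* In either model, let $U_i$ be the region strictly northeast of the corner of some occurrence (respectively, copy) of $\beta_1\oplus\dots\oplus\beta_i$. In the uncoloured model, adding or deleting points inside $U_i$ does not change $U_i$. So, conditionally on $U_i$, the points inside it form a Poisson process.

In both models, $U_{i+1}$ is therefore obtained by the same rule from $U_i$ and a Poisson process in $U_i$. By induction, $U_s$ has the same law in both. The event in question is $U_s\ne\emptyset$. ∎

For a function $F$ of finite point sets, put
$$\widehat F(\tau)=\sum_{S\subseteq\tau}(-1)^{|\tau\setminus S|}F(S).$$
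We repeatedly use two facts.

- If $F(S)$ never depends on whether some given point of $\tau$ belongs to $S$, then $\widehat F(\tau)=0$.
- If $F$ is a product of functions of disjoint parts of $\tau$, then $\widehat F$ is the corresponding product.

Since $F(S)=\sum_{\tau\subseteq S}\widehat F(\tau)$, every bounded measurable $F$ satisfies
$$\mathbb EF=\sum_\tau\int\widehat F(\tau).\tag{2}$$
The sum is over coloured permutations, and the integral is over their placements in the box. Convergence is absolute.

Let $\omega(\tau)=\widehat\chi(\tau)$, where $\chi$ is the indicator of containing a copy of $\pi$. Call $\operatorname{ex}\tau=|\tau|-K$ the *excess* of $\tau$. Lemma 2 and (2) give
$$Z(\pi)=\sum_\tau\omega(\tau)z^{\operatorname{ex}\tau}.\tag{3}$$

Only *clusters* contribute, meaning those $\tau$ in which every point lies in a copy. If the colour of a one-point summand occurs exactly once in a cluster, then the cluster splits at that point as $\tau_1\oplus1\oplus\tau_2$. For any coloured permutation that splits in this way, $\omega(\tau)=\omega(\tau_1)\omega(\tau_2)$.

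## 4. The Toda identity

Fix a pattern $\rho$ of length $K$. For a coloured set $S$, let $U(S)$ be the part of the box strictly northeast of the corner of some copy of $\rho$ in $S$. We say that $S$ *has $j$ corners* if exactly $j$ distinct such corners are minimal in the coordinatewise order. If $\rho$ is empty, its corner is the origin.

Let $f_h(S)$ be the probability that an independent Poisson process has an increasing sequence of length $h$ in $U(S)$. We take $f_0(S)$ to be the indicator that $S$ contains a copy. Derivatives $\partial_X,\partial_Y$ are taken with the points of $S$ fixed.

The following identity is the two-dimensional Toda equation. Matetski, Quastel and Remenik [6] established that equation for polynuclear growth with general initial data. We give a direct proof of the form we need.

**Lemma 3.** *For $h\ge1$,*
$$\partial_X\partial_Yf_h+2f_h-f_{h+1}-f_{h-1}=Q_h,$$
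*where*
$$Q_h=f_h\,\partial_X\partial_Yf_h-\partial_Xf_h\,\partial_Yf_h+f_h^2-f_{h+1}f_{h-1}.\tag{4}$$

*Proof.* We may assume $U=U(S)\neq\emptyset$. After a half-turn, $U$ is a Ferrers region. Let its outer border consist of horizontal and vertical segments of successive lengths $x_1,y_1,\dots,x_j,y_j$. Then $\partial_X=\partial/\partial x_1$ and $\partial_Y=\partial/\partial y_j$. Its area satisfies $\partial_X\partial_Y|U|=1$.

We use the growth diagram bijection [5, Section 2]. It identifies rook placements on a Ferrers board with walks on partitions along the border, from $\emptyset$ to $\emptyset$. The walk adds a cell at each occupied column and removes one at each occupied row. With the appropriate conjugation convention, the number of parts at a border point is the length of the longest increasing sequence in the rectangle cut off by that point.

Identify partitions having at most $r$ parts with the standard basis of the $r$th exterior power of $\operatorname{span}(e_0,e_1,\dots)$. Adding a cell is then the derivation induced by the shift $Ve_i=e_{i+1}$, and removing a cell is induced by $V^{\mathsf T}$. Consequently
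$$1-f_{r+1}=e^{-|U|}\delta_r,\qquad\delta_r=\det(M_{ab})_{0\le a,b<r},\qquad
M=e^{y_jV^{\mathsf T}}e^{x_jV}\cdots e^{y_1V^{\mathsf T}}e^{x_1V}.$$
Here $\delta_0=1$, and we set $\delta_{-1}=0$. Since $M_{ab}=\partial_Y^a\partial_X^bM_{00}$, the Desnanot–Jacobi identity gives
$$\delta_r\,\partial_X\partial_Y\delta_r-\partial_X\delta_r\,\partial_Y\delta_r=\delta_{r+1}\delta_{r-1}.$$
Thus
$$\partial_X\partial_Y\log(1-f_h)=\frac{(1-f_{h+1})(1-f_{h-1})}{(1-f_h)^2}-1 .$$
Expanding proves the lemma. ∎

Let $\tau$ have $N$ points. Their coordinates cut each side of the box into $N+1$ *gaps*. A *divided monomial* is a product of factors $g^e/e!$, one for each gap $g$. For $S\subseteq\tau$, formula (2) expresses $f_h(S)$ as an integer combination of divided monomials of horizontal and vertical degrees $(d,d)$, with $d\ge h$. The same is then true of $Q_h(S)$, with $d\ge2h-1$.

Let $\langle\cdot\rangle$ be the linear map sending each divided monomial of bidegree $(d,d)$ to $z^{N+d}$. By Dirichlet's integral, it integrates over the placements of $\tau$ and then replaces $(XY)^n/n!^2$ by $z^n$. Therefore
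$$z^{K+h}Z(\rho\oplus I_h)=\sum_\tau\langle\widehat f_h(\tau)\rangle .$$

For $h\ge1$, the series $\widehat f_h(\tau)$ vanishes when the last horizontal or vertical gap is zero, since a point on the right or top side of the box does not affect $f_h$. Hence $\langle\partial_X\partial_Y\widehat f_h\rangle=z^{-1}\langle\widehat f_h\rangle$. Lemma 3 now gives
$$E_h(\rho):=(1+2z)Z(\rho\oplus I_h)-z^2Z(\rho\oplus I_{h+1})-Z(\rho\oplus I_{h-1})=\sum_\tau[\tau]_h,\tag{5}$$
where
$$[\tau]_h=z^{-(K+h-1)}\langle\widehat Q_h(\tau)\rangle\in z^{h+\operatorname{ex}\tau}\,\mathbb Z[[z]].$$
Again, only clusters contribute.

We need the lowest terms of $Q_h$ in two cases. Describe a corner by its distances $(\xi,\eta)$ to the right and top sides of the box.

**One corner.** Exactly $h^2+1$ permutations of length $h+1$ contain $I_h$. So
$$f_h=\frac{(\xi\eta)^h}{h!^2}-2h\frac{(\xi\eta)^{h+1}}{(h+1)!^2}+\cdots,$$
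and substitution in (4) gives
$$Q_h=\frac{(\xi\eta)^{2h}}{h!^2(h+1)!^2}+\cdots.\tag{6}$$

**Two corners** $(\xi,\eta)$ and $(\xi',\eta')$, with $\xi>\xi'$ and $\eta<\eta'$. The lowest term of $f_h$ is $\big((\xi\eta)^h+(\xi'\eta')^h-(\xi'\eta)^h\big)/h!^2$. The part of $Q_h$ of bidegree $(2h-1,2h-1)$ is therefore
$$-\frac{(\xi\xi')^{h-1}(\xi-\xi')}{h!\,(h-1)!}\cdot\frac{(\eta\eta')^{h-1}(\eta'-\eta)}{h!\,(h-1)!}.$$
Suppose the first corner is in the top row of $\tau$ and has $b$ points to its right. Suppose the second is in the last column and has $a$ points above it. Integration shows that $\langle\cdot\rangle$ maps this polynomial to
$$-\varphi_h(a)\varphi_h(b)\,z^{N+2h-1},\qquad\varphi_h(b)=\binom{2h-1+b}h-\binom{2h-1+b}{h-1}.\tag{7}$$

## 5. Switches

We construct pairs of patterns whose series first differ at a prescribed order. Let $u\in1+z\mathbb Z[[z]]$ be the solution of $u^{-1}+z^2u=1+2z$.

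**Lemma 4.** *For every $\rho$ and every $h\ge1$,*
$$Z(\rho\oplus I_h)-uZ(\rho\oplus I_{h-1})=O(z^{h+1}).$$
*If $\rho$ is empty, or its last summand is $231$ or $312$, then the coefficient of $z^{h+1}$ is $\mathrm{Cat}_h^2$. The symmetric statements hold for $I_h\oplus\rho$.*

*Proof.* Call the left side $d_h$. Then $E_h(\rho)=u^{-1}d_h-z^2d_{h+1}$, so
$$d_h=\sum_{i\ge0}u^{i+1}z^{2i}E_{h+i}(\rho).$$
It suffices to prove the assertions for $E_h(\rho)$. By (6), the unique cluster of excess $0$ contributes $\mathrm{Cat}_h^2z^{h+1}+O(z^{h+2})$. Clusters of excess $r$ contribute $O(z^{h+r})$. This proves the first assertion, and the second for empty $\rho$.

Four points cannot contain two occurrences of $231$ with incomparable corners. Their two common points would form both $231$ without its top entry and $231$ without its last entry, and these patterns differ. The same holds for $312$.

So, for the stated last summands, every subset of a cluster of excess $1$ has at most one corner. By (6), such clusters contribute $O(z^{h+2})$. The statements for $I_h\oplus\rho$ follow by a half-turn. ∎

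For $j\ge2$, define two patterns of equal length:
$$\theta_j^0=231\oplus I_{j-1}\oplus231\oplus I_j,\qquad\theta_j^1=231\oplus I_{j-2}\oplus231\oplus I_{j+1}.$$

**Lemma 5.** *For all $a,b\ge0$,*
$$Z(I_a\oplus\theta_j^0\oplus I_b)-Z(I_a\oplus\theta^1_j\oplus I_b)=\mathrm{Cat}_{j-1}^2z^j+O(z^{j+1}).$$

*Proof.* Write $Z_h(\lambda,\mu)=Z(\lambda\oplus I_h\oplus\mu)$ and $d_h=Z_h-uZ_{h-1}$. Let $Z_h^*(\lambda,\mu)$ be the part of the sum (3) in which each of the $h$ middle colours occurs at least twice. Splitting at the last middle colour that occurs once gives
$$Z_h(\lambda,\mu)=Z^*_h(\lambda,\mu)+\sum_{i=0}^{h-1}Z_{h-1-i}(\lambda,\emptyset)\,Z_i^*(\emptyset,\mu).\tag{8}$$
Extend these functions bilinearly over $\mathbb Z[[z]]$. Now take
$$\lambda=I_a\oplus231,\quad\mu=231\oplus I_{j+b},\quad\lambda^\circ=\lambda-Z(\lambda)\,\emptyset,\quad\mu^\circ=\mu-Z(\mu)\,\emptyset .$$
We claim that
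$$Z_h^*(\emptyset,\mu^\circ)=O(z^{h+2}),\qquad Z_h^*(\lambda^\circ,\mu^\circ)=O(z^{h+4}).\tag{9}$$

Let $\tau_\lambda$ be the part of $\tau$ carrying the colours of $\lambda$, and let $\tau'$ be the rest. Suppose $\tau_\lambda$ has excess at most $1$. Then $\omega(\tau)=\omega(\tau_\lambda)\omega(\tau')$ if $\tau=\tau_\lambda\oplus\tau'$, and $\omega(\tau)=0$ otherwise.

This is clear for excess $0$. For excess $1$, the copies of $\lambda$ have totally ordered corners $q_1\le\dots\le q_n$, as in Lemma 4; we may assume $n\ge1$. Any two copies cover $\tau_\lambda$, so $q_2,\dots,q_n$ all equal the corner $q$ of $\tau_\lambda$. For a fixed subset of $\tau'$, let $F(q)$ indicate that it has a copy of $I_h\oplus\mu$ northeast of $q$. The signed sum over subsets of $\tau_\lambda$ is
$$F(q_1)-\sum_iF(q_i)=(1-n)F(q)=\omega(\tau_\lambda)F(q).$$
Summing over subsets of $\tau'$ gives the assertion. The symmetric assertion holds for $\mu$.

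Thus all terms of $\lambda$-excess at most $1$ cancel when $\lambda$ is replaced by $\lambda^\circ$, and likewise for $\mu$. The middle colours contribute excess at least $h$. This proves (9).

Since $Z_0(\lambda^\circ,\emptyset)=0$, equations (8), (9) and Lemma 4 give
$$d_h(\lambda^\circ,\mu^\circ)=O(z^{h+3})+\sum_{i=0}^{h-2}d_{h-1-i}(\lambda^\circ,\emptyset)Z_i^*(\emptyset,\mu^\circ)=O(z^{h+2}).$$
Expanding the left side and using Lemma 4 again, we obtain
$$d_h(\lambda,\mu)\equiv Z(\lambda)d_h(\emptyset,\mu)+Z(\mu)d_h(\lambda,\emptyset)-Z(\lambda)Z(\mu)d_h(\emptyset,\emptyset)\equiv\mathrm{Cat}_h^2z^{h+1}\pmod{z^{h+2}}.$$
Take $h=j-1$. The first series in the lemma is $Z_h(\lambda,\mu)$. By Lemma 4, the second is $uZ_{h-1}(\lambda,\mu)+O(z^{j+2})$. ∎

## 6. Reduction modulo a prime

Let $\rho$ be nonempty, of length $K$. Let $P$ be a prime with $m<P\le2m-2$, and put $t=P-m$. For $\nu\ge0$, let $\kappa_{P,\nu}(\tau)\in\mathbb F_P$ be the coefficient of $z^{P+\nu}$ in $[\tau]_m$, reduced modulo $P$.

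**Lemma 6.** *Suppose $\kappa_{P,\nu}(\tau)\ne0$ and $\operatorname{ex}\tau>2\nu$. Then $\tau$ has a partition $C\sqcup T\sqcup R$ in which $T$ lies above $C\cup R$, and $R$ lies to the right of $C\cup T$. Each of $C\cup T$ and $C\cup R$ contains a copy of $\rho$, and*
$$\nu\ge|C|-(K-t)+(|T|-t)^++(|R|-t)^+.\tag{10}$$

*Proof.* Put $N=|\tau|$ and $r=\operatorname{ex}\tau$. The coefficient in question comes from bidegree $(d,d)$, where
$$d=P+m-1+\nu-r<P+m-1.\tag{11}$$
Let $\xi_1<\dots<\xi_N$ and $\eta_1<\dots<\eta_N$ be the distances from the points of $\tau$ to the right and top sides.

*Step 1: decomposing $f_h$.* Expand $f_h(S)$ by inclusion–exclusion over nonempty sets of copies in $S$. Group the terms by the corner $q$ of the union of these copies, obtaining $f_h=\sum_qf_{h,q}$. Let $\Box_q$ be the closed rectangle southwest of $q$. The following properties hold.

1. The series $f_{h,q}(S)$ depends only on $S\cap\Box_q$, and vanishes unless that set contains a copy.
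2. It is an integer combination of divided monomials. If $q$ has distances $(\xi_i,\eta_j)$, then it involves only $\xi_i,\dots,\xi_N$ and $\eta_j,\dots,\eta_N$, and it is divisible by $(\xi_i\eta_j)^h$. This follows from (2), since each event concerned requires $h$ points to the right of $q$ and $h$ points above it.
3. We have $\sum_{q'\le q}f_{h,q'}(S)=f_h(S\cap\Box_q)$. So $f_{h,q}(S)$ is an alternating sum of four values of $f_h$, obtained by keeping or deleting the last row and the last column of $\Box_q$.

Substitute this decomposition into (4). Some pair $q,q'$ makes a nonzero contribution to $\kappa_{P,\nu}(\tau)$. By property 1, $\tau\subseteq\Box_q\cup\Box_{q'}$.

If $q\le q'$, then no point of $\tau$ is strictly northeast of $q$. Indeed, such a point would force $q'$ to be strictly northeast of $q$. Whenever $S\cap\Box_q$ contains a copy, the point would affect none of the four values in property 3 for $q'$. Otherwise the factor belonging to $q$ is zero. So the product would never depend on this point, and its contribution would vanish.

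*Step 2: divisibility.* The contribution of $q,q'$ is a signed sum of terms $\langle gg'\rangle$, at least one of which is nonzero modulo $P$. Here $g$ and $g'$ are bihomogeneous parts of the factors in (4) belonging to $q$ and $q'$. Write their bidegrees as $(d_1,d_2)$ and $(d_1',d_2')$.

These four degrees are at least $m-1$, and $d_1+d_1'=d_2+d_2'=d$. By (11), all four are less than $P$. Hence the coefficients of $gg'$, as a polynomial in the $\xi_i$ and $\eta_i$, have denominators prime to $P$.

Suppose $q'$ is weakly to the right of $q$, so that $q'$ is in the last column. Let $b$ be the number of points to the right of $q$. We claim that
$$d_1'+b\ge P.\tag{12}$$
Under $\langle\cdot\rangle$, a monomial with horizontal part $\prod\xi_i^{e_i}$ acquires the factor
$$\frac{(N+d)!}{\prod_{i=1}^N(e_1+\dots+e_i+i)}$$
and a similar vertical factor. Both are integers, since the factors in the denominator are distinct elements of $[N+d]$.

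By property 2, the denominator factors with $i\le b$ are at most $d_1'+b$. Those with $i>b$ exceed $2m-2\ge P$. If (12) failed, the displayed integer would thus be divisible by $P$ for every monomial of $gg'$. This proves (12). Its vertical analogue follows in the same way.

*Step 3: the position of $q$ and $q'$.* Suppose first that they are comparable, say $q\le q'$. Let $a$ and $b$ count the points above and to the right of $q$. By Step 1 these two sets are disjoint. Since $\Box_q$ contains a copy, $a+b\le r$. Step 2 gives
$$d\ge m-1+P-\min(a,b)\ge m-1+P-r/2.$$
By (11), $r\le2\nu$, contrary to assumption.

We may therefore assume that $q$ is strictly northwest of $q'$. Let $T$ consist of the $a$ points above $q'$, let $R$ consist of the $b$ points to the right of $q$, and let $C$ be the rest. These sets have the required positions and contain the required copies.

Step 2 gives $d_2\ge P-a$ and $d_1'\ge P-b$. According to the term of (4), one of the following holds:

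- $d=d_2+d_1'$, where one of $d_2,d_1'$ is at least $m$ and the other is at least $m-1$;
- $d=d_2+d_1'-1$, where both are at least $m$;
- $d=d_2+d_1'+1$, where both are at least $m-1$.

In each case $d\ge\max(m,P-a)+\max(m,P-b)-1$. Substituting (11) and $r=|C|+a+b-K$ gives (10). ∎

## 7. The patterns and their differences

Let $k$ be large, and put
$$m=\lfloor(k-1)/4\rfloor,\qquad J=\lfloor m^{1/3}/\log m\rfloor,\qquad L=\lceil3\sqrt J\rceil .$$
We use the sum-indecomposable patterns $G(x)=G_J(x)$. Their common length is $|G|=(2+o(1))J$.

Choose a set $\mathcal P$ of primes in $[m+m^{0.9},\,2m-m^{0.9}]$ greedily from left to right, with successive differences at least $|G|$. The set of $y\le2m$ for which $[y,y+y^{1/4}]$ contains no prime has measure $o(m)$; this holds even with any exponent above $1/10$ [3]. Since $m^{1/4}=o(|G|)$, it follows that
$$|\mathcal P|=(1-o(1))\frac m{2J}.\tag{13}$$

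For a binary vector $\varepsilon=(\varepsilon_2,\dots,\varepsilon_{J-2})$, put
$$\Theta(\varepsilon)=\bigoplus_{j=2}^{J-2}\big(I_{2J+1}\oplus\theta_j^{\varepsilon_j}\oplus I_{2J+1}\big).$$
Call the two blocks $I_{2J+1}$ surrounding $\theta_j^{\varepsilon_j}$ its *guards*. The length of $\Theta(\varepsilon)$ is $O(J^2)=o(m^{0.9})$.

For $\mathbf x=(x_P)\in\mathcal X^{\mathcal P}$, define a pattern of length $K=3m$ by
$$\rho(\mathbf x,\varepsilon)=\alpha(\mathbf x)\oplus\Theta(\varepsilon).$$
Here $\alpha(\mathbf x)$ is a direct sum of single points and of the patterns $G(x_P)$. The summand $G(x_P)$ is placed so that exactly $P-m$ entries of $\rho$ follow its $\ell$th entry. By the choice of $\mathcal P$, these summands are disjoint and precede $\Theta$. Moreover, $\rho$ begins with the summand $I_{2m}$.

For $0\le\nu\le J$, define
$$F_{P,\nu}(\mathbf x,\varepsilon)=\sum_{\operatorname{ex}\tau>2J}\kappa_{P,\nu}(\tau)\in\mathbb F_P,$$
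where $\tau$ is coloured according to $\rho(\mathbf x,\varepsilon)$.

**Proposition 7.** *Let $2\le j\le J-2$. Changing $\varepsilon_j$ does not change $F_{P,\nu}$ for $\nu<j$. The difference*
$$\Delta_{P,j}=F_{P,j}\big|_{\varepsilon_j=0}-F_{P,j}\big|_{\varepsilon_j=1}$$
*depends only on $P$, $j$ and $x_P$. The values $\Delta_{P,2},\dots,\Delta_{P,J-2}$ determine $x_P$.*

*Proof.* Put $t=P-m$, $i_0=K-t$ and $x=x_P$. Let $\nu\le j$.

*Step 1: contributing clusters consist almost entirely of two copies.* Suppose $\tau$ contributes to $F_{P,\nu}$. Take $C,T,R$ from Lemma 6, and choose copies $A\subseteq C\cup T$ and $B\subseteq C\cup R$. Write
$$|A\cap C|=i_0+p,\qquad|B\cap C|=i_0+p',\qquad e=|T\setminus A|,\qquad e'=|R\setminus B|.$$
The set $A\cap C$ consists of the lowest entries of $A$, and $B\cap C$ consists of the first entries of $B$. Inequality (10) and the inclusions in $C$ give
$$\nu\ge(|C|-i_0)+(e-p)^++(e'-p')^+,\qquad|C|-i_0\ge\max(p,p').\tag{14}$$
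In particular,
$$p,p',e,e'\le\nu,\qquad|C\setminus A|+e\le\nu.\tag{15}$$
Thus at most $2\nu\le2J$ points lie outside $A\cup B$. Also, the $\Theta$-part of $A$ lies in $T$, and the $\Theta$-part of $B$ lies in $R$.

*Step 2: factoring out the switch.* Each guard of the $j$th switch has $2J+1$ colours, so one of them occurs exactly twice, once in $A\cap T$ and once in $B\cap R$. Choose the first such colour in the left guard and the last such colour in the right guard.

From left to right, the four chosen points $v_1,v_2,v_3,v_4$ form $3412$, with $v_1,v_3$ of the first colour. Every copy of $\rho$ uses either $v_1,v_2$ or $v_3,v_4$. Since $\tau$ is a cluster, the points of intermediate colours form two nonempty sets: a set $\tau_1$ in the rectangle spanned by $v_1,v_2$, and a set $\tau_2$ in the rectangle spanned by $v_3,v_4$.

Let $\theta=I_a\oplus\theta_j^{\varepsilon_j}\oplus I_b$ be the part of $\rho$ between the chosen colours, and put $n_i=|\tau_i|$. Since $\tau_1\subseteq T$ and $\tau_2\subseteq R$, we have
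$$n_1\le|\theta|+e,\qquad n_2\le|\theta|+e'.\tag{16}$$

The *skeleton* of $\tau$ is obtained by erasing $\tau_1$ and $\tau_2$ while keeping their rows and columns. For either value of $\varepsilon_j$, a skeleton can be filled with arbitrary permutations $\tau_1,\tau_2$ of sizes $n_1,n_2$ in the colours of $\theta$. Refilling does not alter the choice of the two guard colours, so distinct skeletons have disjoint sets of fillings.

For a subset $S$ of a filling, $U(S)$ depends on $S\cap\tau_i$ only through whether that set contains a copy of $\theta$. Summing first over subsets of $\tau_1$ and $\tau_2$ gives
$$\kappa_{P,\nu}(\tau)=\omega(\tau_1)\,\omega(\tau_2)\,\kappa^*.$$
Here $\kappa^*$ is given by the same signed sum as $\kappa_{P,\nu}$, except that each erased set is treated as one object, which either supplies a copy of $\theta$ or is absent. Thus $\kappa^*$ depends on the skeleton but not on $\varepsilon_j$. By (3), all fillings of the skeleton together contribute
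$$W_{n_1}(\theta)\,W_{n_2}(\theta)\,\kappa^*.\tag{17}$$

By Lemma 5, (17) is independent of $\varepsilon_j$ unless $\max(n_1,n_2)\ge|\theta|+j$. For $\nu<j$, this inequality is excluded by (15) and (16) for every skeleton that has a contributing filling. This proves the first assertion.

*Step 3: the skeletons that matter when $\nu=j$.* Suppose (17) depends on $\varepsilon_j$, and take a contributing filling for one of the two settings. By (16), $e\ge j$ or $e'\ge j$.

If $e'\ge j$, then (14) forces $|C|-i_0=p'\le j$ and $p\ge e\ge0$. Thus $C$ consists of the first $i_0+p'$ entries of $B$ and contains the lowest $i_0$ entries of $A$. Restricting to the colour of $G(x)$, we find the lowest $\ell$ entries of $G(x)$ as a pattern within its first $\ell+J$ entries. This contradicts Lemma 1(c).

So $e\ge j$. Now (14) forces $e=j$, $|C|-i_0=p\le j$ and $p'\ge e'\ge0$. Hence $C$ consists of the lowest $i_0+p$ entries of $A$, and $p\ge p'\ge0$. Lemma 1(b) gives $p'=0$, and therefore $e'=0$.

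It follows that $\tau$ consists of $A\cup B$ and $j$ further points in $\tau_1$. In particular, $n_1=|\theta|+j$ and $n_2=|\theta|$. By Lemma 5, the difference of the two values of (17) is $\mathrm{Cat}_{j-1}^2\,\kappa^*$.

Move any points of $C$ above the top of $R$ into $T$. This may decrease $p$, but leaves $p\ge0$, since $C$ still contains the first $i_0$ entries of $B$. The skeleton now has the following unique description, with the intermediate colours erased in both parts.

- Its left part $C\cup T$ is $\rho$, with the block $\theta$ enlarged by $j$ rows and columns.
- Its right part $R$ consists of the last $t$ entries of $\rho$.
- The entries of the left part below the top of $R$ form $C$, and $|C|=i_0+p$ with $0\le p\le j$.
- The rows of $R$ and $C$ interleave so that $C\cup R$ contains a copy of $\rho$ when the block $\theta$ of $R$ is supplied.

*Step 4: their weights.* Consider any skeleton with this description. Its excess is $t+j>2J$, so the degree in (11) is $d=2m-1$. The last colour has exactly two points. By (6), a subset contributes in this degree only if both points are corners of copies.

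A copy ending at the upper point needs the entire left part. A copy ending at the lower point lies in $C\cup R$, and by Lemma 1(b) it needs all of $R$. So only the full skeleton contributes to $\kappa^*$. Formula (7) gives
$$\kappa^*=-\varphi_m(t+j-p)\,\varphi_m(t).$$
By Lucas' theorem,
$$\varphi_m(t)=\binom{P+m-1}m-\binom{P+m-1}{m-1}\equiv-1\pmod P .$$
If $M_p$ denotes the number of interleavings with parameter $p$, we conclude that
$$\Delta_{P,j}\equiv\mathrm{Cat}_{j-1}^2\Big(-M_j+\sum_{p=0}^{j-1}\varphi_m(t+j-p)M_p\Big)\pmod P.\tag{18}$$

*Step 5: recovering $x$.* Put $h=p+2$. The set $C$ consists of the summands preceding $G(x)$, followed by $D_L\oplus x^h$. By Lemma 1(b), a copy in $C\cup R$ uses those summands, $D_L$, an inversion of $x^h$, and all of $R$.

The rows of $R$ are thereby forced, except for those of the three probes and of the entries following $G(x)$. Record for each of these, from bottom to top, the number of values of $x^h$ below it. This gives a sequence
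$$0\le h_1\le h_2\le h_3\le h_4\le\dots\le h_{\rm last}=h,$$
whose length depends only on $P$. Such a sequence is admissible exactly when some value $y'$ precedes some value $y$ in $x^h$, with $h_1<y\le h_2$ and $h_3<y'\le h_4$.

There are $\Lambda(x^h)$ admissible sequences with $h_4=h$. The number with $h_4<h$ depends only on $P$ and $x^{h-1}$. Hence (18) has the form
$$\Delta_{P,j}\equiv-\mathrm{Cat}_{j-1}^2\,\Lambda(x^{j+2})+(\text{a function of }P,\ j,\ x^{j+1})\pmod P .$$

Since $P>2J$, the Catalan number is invertible modulo $P$. Since $P>(J+1)^3$, the integer $\Lambda(x^{j+2})$ is determined by its residue. Starting from $x^3=123$, Lemma 1(a) now recovers $x^4,\dots,x^J=x$ in turn. ∎

## 8. Proof of Theorem A

We first pass to a large subfamily on which the clusters of small excess carry no information.

**Lemma 8.** *There is a set $\mathcal F\subseteq\mathcal X^{\mathcal P}$ with $\log|\mathcal F|\ge(\frac16-o(1))\,m\log m$ such that, for every $\varepsilon$, the series $\sum_{\operatorname{ex}\tau\le2J}[\tau]_m$ is the same for all $\mathbf x\in\mathcal F$.*

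*Proof.* In a cluster of excess at most $2J$, some colour of the first guard of $\Theta$ occurs exactly once. Split just before the last such colour, writing $\tau=\tau_1\oplus\tau_2$. Then $\tau_1$ is coloured according to $\alpha(\mathbf x)\oplus I_i$ for some $0\le i\le2J$, and
$$[\tau]_m=\omega(\tau_1)z^{\operatorname{ex}\tau_1}[\tau_2]_m .$$
The last factor is computed for the remaining part of $\Theta$, and does not involve $\mathbf x$. So the sum depends on $\mathbf x$ only through
$$Z(\alpha(\mathbf x)\oplus I_i)\bmod z^{2J+1},\qquad0\le i\le2J.$$

By (1), these data take at most $\exp(O(J^3\log m))=e^{o(m)}$ values. By (13),
$$\log|\mathcal X^{\mathcal P}|=(1-o(1))\frac m{2J}\,J\log J=\Big(\frac16-o(1)\Big)m\log m .$$
Take $\mathcal F$ to be a largest fibre of these data. ∎

Let $\mathbf x$ be uniformly distributed on $\mathcal F$, and write $\mathbb H$ for Shannon entropy. Put $F_j=(F_{P,j})_{P\in\mathcal P}$ and $\Delta_j=(\Delta_{P,j})_{P\in\mathcal P}$. By Proposition 7, $F_j$ depends only on $\mathbf x$ and $\varepsilon_2,\dots,\varepsilon_j$.

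We set the switches one at a time. Suppose $\varepsilon_2,\dots,\varepsilon_{j-1}$ have been fixed, so that the random variable $F_{<j}=(F_2,\dots,F_{j-1})$ is defined. Let $F_j^0$ and $F_j^1$ be the two candidates for $F_j$. Their difference is $\Delta_j$, so
$$\mathbb H(\Delta_j\mid F_{<j})\le\mathbb H(F_j^0\mid F_{<j})+\mathbb H(F_j^1\mid F_{<j}).$$
Choose $\varepsilon_j$ to give the larger term on the right.

At the end, put $F=(F_2,\dots,F_{J-2})$. Since the $\Delta_j$ determine $\mathbf x$, the chain rule gives
$$\log|\mathcal F|\le\mathbb H(F)+\sum_j\mathbb H(\Delta_j\mid F_{<j})\le\mathbb H(F)+2\sum_j\mathbb H(F_j\mid F_{<j})=3\,\mathbb H(F).\tag{19}$$

For this fixed $\varepsilon$, consider the three patterns of length $k$
$$\pi_i(\mathbf x)=I_{k-4m-i}\oplus\rho(\mathbf x,\varepsilon)\oplus I_{m+i},\qquad i=-1,0,1 .$$
Since $\rho$ begins with $I_{2m}$, Lemma 4 gives
$$Z(\pi_i)\equiv u^{k-4m-i}\,Z(\rho\oplus I_{m+i})\pmod{z^{2m}}.$$
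The Wilf classes of the three patterns therefore determine $E_m(\rho)$ modulo $z^{2m}$. As $P+J<2m$ for every $P\in\mathcal P$, equation (5) and Lemma 8 show that they determine $F$.

Thus $F$ takes at most $w_k^3$ values. By (19),
$$\log w_k\ge\frac19\log|\mathcal F|\ge\Big(\frac1{54}-o(1)\Big)m\log m=\Big(\frac1{216}-o(1)\Big)k\log k .$$
The argument used only $Z(\pi_i)\bmod z^{2m}$, which is determined by the numbers of avoiders of lengths $n<k+2m\le3k/2$. This proves Theorem A. ∎
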